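\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{C})}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{The distance functional between past lightcones beyond the onset of caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carfora and Familiari measure how far the physical past lightcone is from an FLRW lightcone by a scale-dependent functional built on the uniformization of their sky sections. At a conjugate point the metric of a section degenerates, and classical uniformization no longer applies. We prove that the functional nevertheless continues through caustics. In every smooth spacetime, with no genericity assumption, almost every constant-time section has a canonical uniformization by finitely many spheres, one more than the number of its Einstein rings, and the functional has a unique continuous extension to it. In a real-analytic spacetime the extension exists at every scale and depends continuously on the scale. We express it exactly in terms of the area distance and the image ellipticity. Near the vertex it is of sixth order in the affine scale, with a coefficient that we compute from the Ricci tensor and the electric Weyl tensor.
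\end{abstract}

\maketitle

\section{INTRODUCTION}

The $\Lambda\mathrm{CDM}$ model describes the universe on large scales by a Friedmann--Lema\^itre--Robertson--Walker (FLRW) spacetime. The data used to select this spacetime lie on a past lightcone that crosses voids, filaments and clusters. Observational cosmology \cite{EllisPhRep} and the fitting problem \cite{EllisStoeger} therefore call for a non-perturbative measure of the difference between the two lightcones. Carfora and Familiari introduced one in \cite{CF1}, adapting the elastic energy of Hass and Koehl \cite{HK}. At each scale $L$ one maps the FLRW sky section conformally onto the physical one and minimizes the mean square stretching. In \cite{CF2} they relate this functional to the area distance and interpret it as a scale-dependent contribution to the cosmological constant. The interpretation is developed further, in the framework of Lipschitz analysis, in \cite{CF3}.

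The main obstacle to using the functional at cosmological distances is strong lensing, which is expected to produce a very large number of caustics on our lightcone \cite{EBD,Perlick}. The treatment of caustics in \cite{CF2} assumes that the exponential map is bi-Lipschitz and that the section is a topological sphere. This keeps the area distance away from zero, and so it excludes conjugate points. Recent work on the averaged celestial sphere also considers the caustic-free situation \cite{BFM}. At a conjugate point the conformal structure of the section degenerates. At an Einstein ring a closed curve collapses to a point, and the section is not a sphere even intrinsically.

Several neighbouring questions have been studied. The intrinsic geometry of wavefronts with nondegenerate singularities is described in \cite{HHNSUY}. Beltrami equations that degenerate along an arc are treated in \cite{SY,Kondrashov}, and their role in lensing goes back to \cite{SK,Straumann}. The uniformization theory of metric surfaces \cite{Rajala,Ikonen,NR} parametrizes a given topological sphere of finite area, with uniqueness under further hypotheses. We need to know in addition that the conformal factor is stable under approximation, that pinching can be allowed, and that the sections of an arbitrary lightcone satisfy the required conditions. We are not aware of earlier results of this kind.

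In this paper we single out a class of degenerate sections, which we call \emph{tame}. We prove that the functional has a unique continuous extension to this class, that its square root retains the properties of a distance, and that it is given by an exact formula in the area distance and the ellipticity (Theorem \ref{main}). We then show that in any smooth spacetime almost every constant-time section is tame, and that in an analytic spacetime all of them are (Theorem \ref{physical}). Sections of constant affine parameter or redshift are covered under a condition on their focal points, and an example shows that some condition is necessary. Finally we determine the functional near the vertex (Theorem \ref{small}). The result shows that the lensing shear cannot be eliminated from it, and that for affine sections the effective cosmological term of \cite{CF2} tends to zero with the scale. The spacetime metric is smooth throughout: the singularities we treat are those of the lightcone.

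\section{The past light cone and its sky sections}

\subsection{Sky sections and the Jacobi map}
Let $(M,g)$ be a smooth four-dimensional spacetime and let $u$ be the $4$-velocity of an observer at $p\in M$. The celestial sphere $\Sp$ is the unit sphere of $u^\perp$, with round metric $\sigma$. A direction $n\in\Sp$ determines the past null vector $\ell(n)=n-u$. A family of \emph{sky sections} is given by a smooth function $\rho(L,n)>0$ on $I\times\Sp$, where $I$ is an open interval and $\partial_L\rho>0$. We set
\begin{equation}
f_L(n):=\exp_p\big(\rho(L,n)\,\ell(n)\big),\qquad h_L:=f_L^*g ,
\end{equation}
and assume that these points are defined. The choice $\rho=L$ gives the \emph{affine sections}. Surfaces of constant redshift are included wherever the redshift has positive derivative along the rays. We speak of \emph{wavefronts} when $t\circ f_L=t(p)-L$ for a function $t$ with timelike gradient. Since $h_L$ lives on $\Sp$, self-intersections of the section play no role.

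For $e\in T_n\Sp$ let $\bar e$ be its parallel transport along the ray. The Jacobi map $J(r,n)\in\mathrm{End}(T_n\Sp)$ solves \cite{Perlick}
\begin{equation}\label{jacobi}
J''=-\mathcal RJ,\qquad J(0)=0,\quad J'(0)=\mathrm{Id},\qquad
\langle\mathcal Rv,e\rangle=R(\bar v,\ell,\bar e,\ell).
\end{equation}
Here a prime is the derivative in the affine parameter $r$, and $\operatorname{tr}\mathcal R=\Ric(\ell,\ell)$. At $r=\rho(L,n)$ we have
\begin{equation}\label{hJ}
\langle Jv,e\rangle=g(df_L(v),\bar e),\qquad h_L(v,v)=|Jv|^2,\qquad d\mu_{h_L}=D^2d\mu_\sigma ,
\end{equation}
where $D=|\det J|^{1/2}$ is the area distance. The symmetry of $\mathcal R$ and uniqueness for \eqref{jacobi} give
\begin{equation}\label{wronski}
\langle Jv,J'e\rangle=\langle J'v,Je\rangle,\qquad \ker J\cap\ker J'=0 .
\end{equation}
A wavefront lies in a spacelike hypersurface, so for wavefronts $\ker J=\ker df_L$.

We call any smooth positive semidefinite symmetric tensor $h$ on $\Sp$ a \emph{sky metric}. Its \emph{critical set} is $Z=\{\det h=0\}$. This set consists of the \emph{rank-one points} and of the \emph{focal points}, at which $h=0$. The reference FLRW section has the metric $\widehat h_L=\widehat D(L)^2\sigma$, where $\widehat D>0$ is the FLRW area distance.

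\subsection{The comparison functional in the absence of caustics}
If $h$ is positive definite, there is a conformal diffeomorphism $w:(\Sp,h)\to(\Sp,\sigma)$, and we write $h=w^*(\lambda^2\sigma)$. All conformal maps and isometries are understood to preserve orientation. The \emph{factor} $\lambda$ is determined up to the action
\[
U_\zeta\lambda:=|d\zeta|\;\lambda\circ\zeta,\qquad\zeta\in\PSL ,
\]
where $|d\zeta|$ is the linear stretching of $\zeta$. This action is unitary and strongly continuous on $L^2(\Sp,d\mu_\sigma)$, and $\|\lambda\|^2$ is the area $A$ of $h$. For a vector $b\in\mathbb R^3$ describing the boost in $\zeta$ one has
\begin{equation}\label{boost}
U_\zeta1=\big(\sqrt{1+|b|^2}-b\cdot n\big)^{-1},\qquad
\langle U_\zeta1,1\rangle=4\pi\,\frac{\operatorname{arsinh}|b|}{|b|}.
\end{equation}
Hence $\langle U_\zeta\lambda,\lambda'\rangle\to0$ when $\zeta$ leaves every compact set, first for bounded functions and then, by density, for all $\lambda,\lambda'\in L^2$. For nonnegative $\lambda,\lambda'$ the maximum
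\[
\mathcal B(\lambda,\lambda'):=\max_\zeta\,\langle U_\zeta\lambda,\lambda'\rangle
\]
therefore exists.

For a conformal diffeomorphism $\psi$ with $\psi^*h=\Phi^2h'$, the functional of \cite{HK,CF1,CF2} is $\int(\Phi-1)^2d\mu_{h'}$. Writing $\psi=w^{-1}\circ\zeta\circ w'$, we find that its minimum is
\begin{equation}\label{dsmooth}
d(h,h')=\min_\zeta\|U_\zeta\lambda-\lambda'\|^2=A+A'-2\mathcal B(\lambda,\lambda').
\end{equation}
Thus $\sqrt d$ is a distance between isometry classes, as proved in \cite{HK}.\footnote{In \cite[Theorem 1]{CF2} the triangle inequality is stated without the square root. The root is needed: round spheres of radii $1,2,3$ give the values $4\pi$, $4\pi$ and $16\pi$.}

\section{Uniformizing a sky section across its critical set}

\subsection{Straightening the critical set}
Let $h$ be a sky metric, with eigenvalues $\alpha^-\le\alpha^+$ relative to $\sigma$. The open set $\{\alpha^-<\alpha^+\}$ contains all rank-one points, and on it the eigenspace of $\alpha^-$ is a smooth line field. Starting from a rank-one point $n$, follow the unit-speed integral curve of this field in both directions for as long as it stays in $Z$. This gives the \emph{collapsed segment} $[n]$, which has zero $h$-length. For $n\notin Z$ put $[n]=\{n\}$.

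We call $n$ \emph{ordinary} if $n\notin Z$, or if $n$ has rank one and the parameter interval of $[n]$ is compact. In that case $[n]$ is a point or a compact embedded arc. Let $\Omega$ be the set of ordinary points and let $P:=\Sp\setminus\Omega\subset Z$. We assume nothing about the shape of $Z$.

Let $n\in\Omega\cap Z$. Prolong $[n]$ slightly to an integral arc whose endpoints are outside $Z$. Flowing a short transversal along the line field, we obtain an orientation-preserving embedding $\Psi$ of a rectangle $Q=[0,x_0]\times[-y_0,y_0]$. The curves $y=\mathrm{const}$ are unit-speed integral curves, and the sides $x=0$ and $x=x_0$ avoid $Z$. We call $\Psi$ a \emph{box}, and define
\begin{equation}\label{straight}
F(x,y):=(X(x,y),\,y),\qquad X(x,y):=\int_0^x c(s,y)\,ds,\qquad c:=\sqrt{\alpha^-\circ\Psi}.
\end{equation}
A box around a point $n\notin Z$ is a coordinate rectangle disjoint from $Z$, with $F=\mathrm{id}$.

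Every neighbourhood of $[n]$ contains a box around $n$. All points of a box are ordinary, so $\Omega$ is open. The fibres of $F$ are the collapsed segments, and $F$ maps the interior of $Q$ onto a plane domain $\mathcal V$. The set $F(\Psi^{-1}Z)$ is compact. It has zero area, because each of its horizontal slices is a set of critical values of a $C^1$ function of one variable.

\begin{lemma}\label{box}
Let $h_k$ be positive definite metrics converging to $h$ in $C^2$, and fix a box of $h$. For large $k$ let $\Psi_k$ and $F_k$ be constructed from $h_k$, using the same transversal and the same $Q$. Then $\Psi_k\to\Psi$ in $C^1$, $F_k\to F$ uniformly, each $F_k$ is an embedding, and
\begin{equation}\label{bilip}
C^{-1}F_k^*(dX^2+dy^2)\le\Psi_k^*h_k\le C\,F_k^*(dX^2+dy^2)
\end{equation}
with $C$ independent of $k$.
\end{lemma}

\begin{proof}
For a box with $F=\mathrm{id}$ we take $\Psi_k=\Psi$ and $F_k=\mathrm{id}$, and there is nothing to prove. Otherwise the eigenvalues of $h_k$ stay separated on a fixed neighbourhood of the box. There the line fields and the functions $\alpha_k^-$ converge in $C^2$, which gives the convergence of $\Psi_k$ and $F_k$. Since $c_k>0$, the map $F_k$ is an embedding.

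A nonnegative $C^2$ function $\alpha$ satisfies $|\nabla\alpha|^2\le C\alpha$ on compact subsets of its domain, with $C$ controlled by its $C^2$ norm. This is Glaeser's inequality \cite{Glaeser}; it follows by expanding $0\le\alpha(z-s\nabla\alpha(z))$ to second order for a fixed small $s$. Hence the functions $c_k$ are uniformly Lipschitz, and $\partial_yX_k$ is uniformly bounded. Diagonalizing $h_k$ gives
\[
\Psi_k^*h_k=c_k^2(dx+\beta_k\,dy)^2+a_k^2\,dy^2
=\big(dX_k+(c_k\beta_k-\partial_yX_k)\,dy\big)^2+a_k^2\,dy^2 ,
\]
where $\beta_k$, $a_k$ and $1/a_k$ are uniformly bounded. This proves \eqref{bilip}.
\end{proof}

A function $\varphi$ is \emph{$h$-Lipschitz} if its variation along any piecewise smooth curve is at most a constant times the $h$-length of the curve. Applying \eqref{bilip} to $h_k=h+\sigma/k$ and letting $k\to\infty$, we see that in every box such a function has the form $\varphi\circ\Psi=\widetilde\varphi\circ F$, with $\widetilde\varphi$ locally Lipschitz on $\mathcal V$.

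\subsection{The lobes and their uniformizing maps}
The connected components $\Omega_j$ of $\Omega$ are the \emph{lobes} of $h$. Each has positive $h$-area $A_j$, and $\sum_jA_j=A$. A \emph{uniformizing map} of a lobe is a continuous map $w:\Omega_j\to\Sp$ such that:
\begin{itemize}
\item the fibres of $w$ are the collapsed segments;
\item on $\Omega_j\setminus Z$, $w$ is a conformal local diffeomorphism from $h$ to $\sigma$;
\item in every box, $w\circ\Psi=G\circ F$ with $G$ a quasiconformal embedding of $\mathcal V$.
\end{itemize}

We use the following classical facts \cite{LV,Vaisala}. A family of $K$-quasiconformal embeddings of a plane domain into $\Sp$ is equicontinuous if each member omits two values whose distance is bounded below. A locally uniform limit of $K$-quasiconformal embeddings is constant or is a $K$-quasiconformal embedding. Quasiconformal maps preserve null sets and the class $W^{1,2}_{\rm loc}$. A quasiconformal map that is conformal almost everywhere is conformal.

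It follows that $w(\Omega_j)$ is a domain and that $w(\Omega_j\cap Z)$ has zero area. Two uniformizing maps of a lobe differ by a conformal map between their images, since their transition map is locally $G'\circ G^{-1}$ and is conformal off a null set. The \emph{factor} $\lambda_j$ of $w$ is defined on $w(\Omega_j\setminus Z)$ by $h=w^*(\lambda_j^2\sigma)$, and is set equal to zero elsewhere. It satisfies $\|\lambda_j\|^2=A_j$.

\begin{prop}\label{compact}
Let $h_k\to h$ in $C^2$, with $h_k=w_k^*(\lambda_{(k)}^2\sigma)$ positive definite. Suppose that three sequences $n_{k,i}$ converge to distinct points $n_1,n_2,n_3\in\Omega_j\setminus Z$, and that the $w_k(n_{k,i})$ converge to three distinct points. Then a subsequence of $w_k$ converges locally uniformly on $\Omega_j$ to a uniformizing map $w$. Along this subsequence $\lambda_{(k)}$ converges to the factor of $w$, locally uniformly on $w(\Omega_j\setminus Z)$. In particular every lobe has a uniformizing map.
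\end{prop}

\begin{proof}
In any box the maps $G_k=w_k\circ\Psi_k\circ F_k^{-1}$ are uniformly quasiconformal by \eqref{bilip}, and their domains eventually contain each compact subset of $\mathcal V$. Cover $\Omega_j$ by the interiors of countably many boxes, each containing at most one of the $n_i$. In such a box $G_k$ omits two of the values $w_k(n_{k,i})$, so the $G_k$ are equicontinuous. By a diagonal argument a subsequence of $w_k$ converges locally uniformly on $\Omega_j$ to a map $w$ that is constant on collapsed segments.

Now consider an arbitrary box in $\Omega_j$, and write $w\circ\Psi=G\circ F$. If $z_k\to z\in\mathcal V$, the points $F_k^{-1}(z_k)$ accumulate only on $F^{-1}(z)$, so $G_k(z_k)\to G(z)$. Thus $G_k\to G$ locally uniformly, and $G$ is constant or a quasiconformal embedding. In the second case $w$ is not constant on any open subset of the box. Boxes of the two kinds therefore have disjoint interiors. Since $\Omega_j$ is connected and $w(n_1)\ne w(n_2)$, only the second kind occurs.

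Two distinct collapsed segments lie in the interiors of disjoint boxes. Suppose that $w$ takes the same value on both. By stability of the degree, the maps $G_k$ of both boxes take this value for large $k$, contradicting the injectivity of $w_k$. So the fibres of $w$ are the collapsed segments.

Near a point of $\Omega_j\setminus Z$ the stereographic components of $w_k$ are uniformly bounded $h_k$-harmonic functions. Interior Schauder estimates give $w_k\to w$ in $C^1$ there. Hence $w$ is holomorphic for the complex structure of $h$ and, being injective, is a local diffeomorphism. The convergence of the factors follows from the $C^1$ convergence and the inverse function theorem. For the last assertion, take $h_k=h+\sigma/k$ and normalize $w_k$ at three points of $\Omega_j\setminus Z$.
\end{proof}

\subsection{Tame sky metrics}
For an $h$-Lipschitz function put $\mathcal D_h(\varphi):=\int_{\Sp\setminus Z}|d\varphi|_h^2\,d\mu_h$. We call $h$ \emph{tame} if for every lobe there are a disc $O_j\subset\Omega_j\setminus Z$ and $h$-Lipschitz functions $\varphi_k$ such that
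\begin{equation}\label{tame}
\operatorname{supp}\varphi_k\subset\Omega_j,\qquad \varphi_k=1\ \text{on }O_j,\qquad \mathcal D_h(\varphi_k)\to0 .
\end{equation}
This is the usual condition of parabolicity, imposed on each lobe. A tame metric with exactly one lobe is called \emph{simple}. If $P$ is empty, and in particular if $h$ is positive definite, then $h$ is simple: take $\varphi_k=1$.

\begin{lemma}\label{unique}
If $h$ is tame, the image of a uniformizing map has full measure in $\Sp$, and the uniformizing map of each lobe is unique up to $\PSL$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Sp\setminus w(\Omega_j)$. The function $\varphi_k\circ w^{-1}$ is locally $\widetilde\varphi_k\circ G^{-1}$, so it is continuous and of class $W^{1,2}$. It vanishes near $\Gamma$ and equals $1$ on $w(O_j)$. Its Dirichlet integral is $\mathcal D_h(\varphi_k)$, by conformal invariance and because $w(\Omega_j\cap Z)$ is null. Thus $\Gamma$ has zero capacity, and hence Hausdorff dimension zero \cite[Ch.~2]{HKM}. By Painlev\'e's theorem it is removable for bounded holomorphic functions.

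An injective holomorphic map of $w(\Omega_j)$ into $\Sp$ becomes bounded near $\Gamma$ once the image of a point of $w(O_j)$ is moved to infinity. It therefore extends to a rational map. This map is injective on a dense open set, so it has degree one.
\end{proof}

\section{The comparison functional in the presence of caustics}

By Lemma \ref{unique}, each lobe of a tame metric determines one $\PSL$-orbit in $L^2$. For $h$ tame and $h'$ simple, with factor $\lambda'$, we can therefore set
\begin{equation}\label{dext}
d(h,h'):=A+A'-2\max_j\mathcal B(\lambda_j,\lambda').
\end{equation}
The maximum is attained because $\mathcal B(\lambda_j,\lambda')^2\le A_jA'$ and $\sum A_j<\infty$. It is understood to be $0$ if there are no lobes. For positive definite metrics \eqref{dext} reduces to \eqref{dsmooth}.

The ingredients of \eqref{dext} are lensing observables. In a stereographic coordinate $z$ write $Jv=J_1v+J_2\bar v$, the bar now denoting complex conjugation. Then $D^2=\big||J_1|^2-|J_2|^2\big|$. Off the critical set a uniformizing map solves
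\begin{equation}\label{beltrami}
\partial_{\bar z}w=\mathsf m\,\partial_zw,\qquad
\mathsf m=\begin{cases}J_2/J_1,&|J_2|<|J_1|,\\ \bar J_1/\bar J_2,&|J_2|>|J_1|.\end{cases}
\end{equation}
Up to sign, $\mathsf m$ is the complex ellipticity of the image of a small circular source, as in the planar theory \cite{SK,Straumann}. Its modulus tends to $1$ at the rank-one points.

\begin{theorem}\label{main}
Let $h$ be tame and let $h'$, $h''$ be simple.

\emph{(i)} If $h_k\to h$ and $h_k'\to h'$ in $C^2$, with $h_k$ tame and $h_k'$ simple, then $d(h_k,h_k')\to d(h,h')$. Hence \eqref{dext} is the only continuous extension of the caustic-free functional \eqref{dsmooth}.

\emph{(ii)} We have $d(h,h')\ge A-\max_jA_j$. Moreover $d(h,h')=0$ if and only if $h$ is simple and isometric to $h'$, in the sense that $\zeta^*(\lambda^2\sigma)=\lambda'^2\sigma$ almost everywhere for some $\zeta\in\PSL$. The function $\sqrt d$ is a distance on isometry classes of simple metrics, and for every tame $h$
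\begin{equation}\label{triangle}
\big|\sqrt{d(h,h')}-\sqrt{d(h,h'')}\big|\le\sqrt{d(h',h'')}\le\sqrt{d(h,h')}+\sqrt{d(h,h'')}.
\end{equation}

\emph{(iii)} If $h$ has positive area and $d\mu_h=D^2d\mu_\sigma$, then
\begin{equation}\label{obs}
d(h,\widehat D^2\sigma)=\min_w\int_{\Sp}\Big(D-\widehat D\,\sqrt{\operatorname{Jac}w}\Big)^2d\mu_\sigma .
\end{equation}
Here $w$ ranges over the uniformizing maps of all lobes. The Jacobian is taken with respect to $\sigma$, and is set equal to zero on $Z$ and outside the lobe of $w$.
\end{theorem}

\begin{proof}
(i) Suppose first that $h_k$ and $h_k'$ are positive definite. The areas converge, so we must show that
\[
\mathcal B_k:=\mathcal B(\lambda_{(k)},\lambda'_{(k)})\longrightarrow\mathcal B_*:=\max_j\mathcal B(\lambda_j,\lambda').
\]
It suffices to prove this along a subsequence of an arbitrary subsequence.

Whenever Proposition \ref{compact} applies to a lobe of a tame metric, the factors converge almost everywhere on $\Sp$, by Lemma \ref{unique}. Being bounded in $L^2$, they converge weakly. For a simple metric the norms also converge, so the convergence is strong. We may thus assume that $\lambda'_{(k)}\to\lambda'$ in $L^2$. Normalizing $w_k$ at three noncritical points of a lobe $\Omega_j$ that realizes $\mathcal B_*$, we get $\langle U_\zeta\lambda_{(k)},\lambda'_{(k)}\rangle\to\langle U_\zeta\lambda_j,\lambda'\rangle$ for every $\zeta$. Hence $\liminf\mathcal B_k\ge\mathcal B_*$.

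For the opposite inequality we use an alternative of concentration--compactness type \cite{Lions}. Normalize $w_k$ anew so that $\mathcal B_k=\langle\lambda_{(k)},\lambda'_{(k)}\rangle$. Pass to a subsequence along which, for every $j$, the measures $(w_k)_*(\mu_h|_{\Omega_j})$ converge weakly to a measure $\nu_j$.

Suppose that the support of some $\nu_j$ contains three points. There are then three discs with disjoint closures whose preimages under $w_k$ meet $\Omega_j$ in sets of $\mu_h$-measure greater than $3\eta$, for some $\eta>0$ and all large $k$. Choose a compact $K\subset\Omega_j\setminus Z$ with $\mu_h(\Omega_j\setminus K)<\eta$. Choose $s>0$ such that every $\sigma$-ball of radius $s$ has $\mu_h$-measure less than $\eta$. We can then pick one point of $K$ in each preimage, at mutual distances at least $s$. Along a subsequence Proposition \ref{compact} applies, and $\lambda_{(k)}$ converges weakly to some $U_\zeta\lambda_j$. Hence $\lim\mathcal B_k\le\mathcal B_*$.

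Otherwise $\nu=\sum_j\nu_j$ is carried by a countable set. Since $\mu_{h_k}\to\mu_h$ in total variation and $\sum A_j=A$, the measures $\lambda_{(k)}^2d\mu_\sigma=(w_k)_*\mu_{h_k}$ converge weakly to $\nu$. Given $\varepsilon>0$, cover the countable set by an open set $O$ with $\int_O\lambda'^2d\mu_\sigma<\varepsilon^2$. Then $\int_{\Sp\setminus O}\lambda_{(k)}^2d\mu_\sigma\to0$, and the Cauchy--Schwarz inequality gives $\limsup\mathcal B_k\le\varepsilon\sqrt A$. So in this case $\mathcal B_k\to0\le\mathcal B_*$.

For general $h_k$ and $h_k'$, the case just proved provides $\varepsilon_k\in(0,1/k)$ with
\[
|d(h_k+\varepsilon_k\sigma,\,h_k'+\varepsilon_k\sigma)-d(h_k,h_k')|<1/k .
\]
Applying that case once more to the regularized metrics proves (i).

(ii) If $h$ has no lobes then $A=0$ and $d=A'>0$. Otherwise \eqref{dext} can be written as
\begin{equation}\label{split}
d(h,h')=\min_j\Big[A-A_j+\min_\zeta\|U_\zeta\lambda_j-\lambda'\|^2\Big].
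\end{equation}
This gives the lower bound and, since every lobe has positive area, the condition for vanishing. For simple metrics $\sqrt d$ is the distance between two orbits of a unitary action, so it is symmetric and satisfies the triangle inequality. Applying this to $h+\varepsilon\sigma$, $h'$, $h''$ and using (i) gives \eqref{triangle}.

(iii) The functions $U_\zeta\lambda_j$ are exactly the factors $\lambda$ of the uniformizing maps $w$ of $\Omega_j$. On $\Omega_j\setminus Z$ we have $(\lambda\circ w)\sqrt{\operatorname{Jac}w}=D$, and $w$ maps this set diffeomorphically onto a set of full measure. Therefore
\[
\|\lambda-\widehat D\|^2=\int_{\Omega_j\setminus Z}\big(D-\widehat D\sqrt{\operatorname{Jac}w}\big)^2d\mu_\sigma .
\]
The integral of $D^2$ over the rest of the sphere is $A-A_j$, so \eqref{obs} follows from \eqref{split}.
\end{proof}

Formula \eqref{obs} has the structure of the area-distance formula of \cite{CF2}. The localized M\"obius map used there is replaced by a solution of \eqref{beltrami}, through which the shear enters. When a section has several lobes, the reference sphere is matched to one of them and the others contribute their whole area. By (i), this rule is forced on us by continuity.

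\section{The geometry of the physical sky sections}

We now show that Theorem \ref{main} applies to actual lightcones.

\subsection{Focal points and Einstein rings}
We verify tameness by means of the following \emph{cutoff criterion}. Suppose that $P$ is contained in finitely many compact null sets $P_a$. Suppose that for each $a$ there are $h$-Lipschitz functions $\chi_i:\Sp\to[0,1]$ such that:
\begin{itemize}
\item $\chi_i=0$ near $P_a$, and $\chi_i=1$ outside a neighbourhood that shrinks to $P_a$ as $i\to\infty$;
\item the sets $\{d\chi_i\ne0\}$ are disjoint up to null sets, and $\mathcal D_h(\chi_i)$ is bounded.
\end{itemize}
Then $h$ is tame. Indeed, the average of $\chi_{k+1},\dots,\chi_{2k}$ has energy $O(1/k)$. The product over $a$ of these averages, set equal to zero outside $\Omega_j$, satisfies \eqref{tame} for large $k$.

A focal point is \emph{nondegenerate} if, in coordinates $x$ centred at it, the Taylor series of $h$ has a leading homogeneous term $h^0$ with
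\[
\det h^0\not\equiv0,\qquad h^0_x(x,x)>0\quad\text{for }x\ne0 .
\]
A \emph{regular ring} is a smooth simple closed curve of rank-one points that has zero $h$-length and on which $\det h$ vanishes to exactly second order. On a wavefront $f_L$ is constant along such a curve, so it is an Einstein ring.

\begin{lemma}\label{ends}
A nondegenerate focal point is an isolated point of $P$. If $P$ consists of finitely many nondegenerate focal points and $N$ regular rings, then $h$ is tame and has $N+1$ lobes.
\end{lemma}

\begin{proof}
Use stereographic coordinates centred at the focal point, and let $2m$ be the degree of $h^0$. Let $h^{(s)}$ be $s^{-2m-2}$ times the pull-back of $h$ under $x\mapsto sx$. As $s\to0$, $h^{(s)}\to h^0$ in $C^2$ near the annulus $1\le|x|\le2$. We construct boxes there with the Euclidean metric in place of $\sigma$, which does not change the line field.

Away from the origin $h^0$ has no focal points. Its critical set consists of finitely many rays, and its kernel is transverse to them. So every point of the annulus is ordinary for $h^0$, and every collapsed segment is a point. Cover the annulus by the interiors of finitely many boxes. For small $s$ the corresponding boxes of $h^{(s)}$ still cover it, and their two ends still avoid the critical set. Thus all points of a punctured neighbourhood of the focal point are ordinary.

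We claim that curves joining $|x|=1$ to $|x|=2$ have $h^{(s)}$-length at least some $c_0>0$ for all small $s$. If not, there are $s_k\to0$ and such curves whose lengths tend to $0$. We can add a small positive definite tensor to $h^{(s_k)}$ without losing this property or the convergence to $h^0$. Along a subsequence the curves pass through points converging to some $x_*$ with $|x_*|=3/2$. They leave a small box around $x_*$, so their images under $F_k\circ\Psi_k^{-1}$ have Euclidean length bounded below. This contradicts \eqref{bilip}.

For $s=2^{-i}$ let $\chi_i$ be the minimum of $1$ and the $h$-distance from $\{|x|\le s\}$ divided by $c_0s^{m+1}$. By the claim, $\chi_i=1$ outside $\{|x|<2s\}$. This disc has $h$-area $O(s^{2m+2})$, so $\mathcal D_h(\chi_i)$ is bounded.

Near a regular ring take tubular coordinates in which the ring is $\{y=0\}$. Then $h(\partial_x,\partial_x)=O(y^2)$, $h(\partial_y,\partial_y)=O(1)$ and $\det h\ge C^{-1}y^2$. Relative to $dy^2+y^2dx^2$, the tensor $h$ has bounded trace and determinant bounded below, so the two are comparable. Put $\theta(s)=\min\{1,\max\{0,s-1\}\}$ and $\chi_i=\theta(2^i|y|)$. These functions have bounded energy.

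The cutoff criterion now applies. Distinct rings are disjoint integral curves of the line field, so they divide the sphere into $N+1$ regions.
\end{proof}

In particular, a section with no arc of zero length and no degenerate focal point is simple. This covers any pattern of cusp edges and swallowtails.

\subsection{The sections of an arbitrary lightcone}
The Jacobi equation restricts the way in which $J$ can vanish, as is known from Warner's study of the conjugate locus \cite{Warner}. Together with Sard's theorem, this gives the hypotheses of Lemma \ref{ends} at almost every scale.

\begin{theorem}\label{physical}
Let $(M,g)$ be any smooth spacetime and let $p\in M$.

\emph{(i)} For a family of wavefronts, $h_L$ is tame for almost every $L$. For almost every $L$ it has finitely many regular rings, and one more lobe than rings.

\emph{(ii)} For a family of wavefronts with $(M,g)$ and $t$ real-analytic, $h_L$ is tame for every $L$.

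\emph{(iii)} For an arbitrary family of sections, the conclusion of \emph{(i)} holds for almost every $L$ such that $h_L$ has no degenerate focal point.

In each case $L\mapsto d(h_L,\widehat h_L)$ is continuous on the set of scales at which $h_L$ is tame. In case \emph{(ii)} it is thus continuous on all of $I$.
\end{theorem}

\begin{proof}
We regard $J$ as a function of $(L,n)$, so that $\partial_LJ=(\partial_L\rho)J'$.

(iii) At a rank-one point let $v$ span $\ker J$ and let $e$ complete it to a basis. By \eqref{wronski}, $J'v$ is nonzero and orthogonal to $Je\ne0$. Hence $\partial_L\det J$, which is a nonzero multiple of $\det(J'v,Je)$, does not vanish. The rank-one points therefore form a smooth surface in $I\times\Sp$. By Sard's theorem almost every $L$ is a regular value of the projection of this surface to $I$. For such $L$ the differential of $\det J$ along $\Sp$ is nonzero at every rank-one point. These points then form a one-dimensional submanifold $Z_1\subset\Sp$, on which $\det h_L$ vanishes to exactly second order.

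Suppose in addition that all focal points of $h_L$ are nondegenerate. They are isolated in $P$ and form a closed set. So they are finite in number, and the rest $P_1$ of $P$ is a compact subset of $Z_1$. For $n\in P_1$ the segment $[n]$ stays in $P_1$. Its parameter interval is therefore closed and, not being compact, unbounded. A unit-speed curve that stays for an infinite time in a compact part of a one-dimensional manifold covers a circle. Thus $[n]$ is a component of $Z_1$ and is a regular ring. The compact set $P_1$ meets only finitely many components, and Lemma \ref{ends} applies.

(i) By (iii) it suffices to show that for almost every $L$ all focal points are nondegenerate. Fix finitely many local orthonormal frames covering $\Sp$. For each frame and each set of matrix entries of $J$, consider the submanifold of $I\times\Sp$ on which these entries vanish and have independent differentials. Almost every $L$ is a regular value of the projection to $I$ of each of these finitely many submanifolds. Fix such an $L$ and a focal point of $h_L$.

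Choose entries whose differentials at this point form a basis of the span of all four differentials. The corresponding submanifold has tangent space $\ker dJ$, and $dL$ does not vanish on it. So there is $v\in T_n\Sp$ with $(\partial_L+\partial_v)J=0$, that is,
\begin{equation}\label{special}
\partial_vJ=-(\partial_L\rho)\,J' .
\end{equation}
By \eqref{wronski}, $J'$ is invertible at the focal point. Since the section is a wavefront, $df_L=0$ there. Differentiating the first identity in \eqref{hJ} and using the symmetry of the Hessian of $f_L$ gives $(\partial_xJ)v=(\partial_vJ)x$ for all $x\in T_n\Sp$. Differentiating the first identity in \eqref{wronski} in the direction $x$, we obtain
\[
\langle(\partial_xJ)x,\,J'v\rangle=\langle J'x,\,(\partial_xJ)v\rangle=\langle J'x,\,(\partial_vJ)x\rangle=-(\partial_L\rho)\,|J'x|^2 .
\]
Thus $(\partial_xJ)x\ne0$ for $x\ne0$. The leading term of $h_L$ is $h^0_x=(\partial_xJ)^T(\partial_xJ)$. It satisfies $h^0_x(x,x)>0$, and $\det h^0_v\ne0$ by \eqref{special}. The focal point is nondegenerate.

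(ii) The function $t$ has nonzero derivative along the rays, so $f=f_L$ is analytic by the implicit function theorem. If $Z=\Sp$ there are no lobes and nothing has to be proved. Otherwise $Z$ is a finite disjoint union of points and connected analytic arcs, each arc consisting only of focal points or only of rank-one points \cite{BM}. If an arc meets $P$, it is focal or it contains a subarc of zero length. In both cases $f$ is constant on a subarc, and hence on the arc. So $f(P)$ is finite.

For $q\in f(P)$ take analytic coordinates centred at $q$ on the spacelike slice containing the wavefront, and let $\xi=(\xi^1,\xi^2,\xi^3)$ be their composition with $f$. On the compact set $\{|\xi|\le s_0\}$, with $s_0$ small, $h_L$ is comparable to $\sum(d\xi^a)^2$. On this set the fibres of each analytic map $(\xi^a,\xi^b)$ have a bounded number of connected components \cite[\S3]{BM}. A point with $d\xi^a\wedge d\xi^b\ne0$ is isolated in its fibre. The area formula therefore gives
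\[
\mu_{h_L}\{|\xi|<s\}\le C\sum_{a<b}\int_{|\xi|<s}|d\xi^a\wedge d\xi^b|\le C's^2 .
\]
The functions $\chi_i=\theta(2^i|\xi|)$, extended by $1$, thus have bounded energy. The cutoff criterion applies to the sets $f^{-1}(q)$, which are null because $f$ is analytic and not constant.

The continuity statement follows from Theorem \ref{main}(i).
\end{proof}

We do not know whether exceptional scales actually occur in (i).

\subsection{Sections to which the functional does not extend}
The condition on focal points in (iii) cannot be dropped. Consider the Einstein static universe of unit radius and an observer who moves relative to the static one. The affine sections have $h=\sin^2(L\omega)\,\sigma_0$, where $\sigma_0$ is the round metric of the static observer and $\omega$ is the Doppler factor. For an interval of values of $L$, the function $\sin(L\omega)$ vanishes on exactly one circle of latitude. In Mercator coordinates $h=a(s)^2(ds^2+d\phi^2)$, where $a$ has one simple zero. Let $\lambda_\pm$ be the restrictions of $|\sin L\omega|$ to the two caps. Take a cutoff $\chi(s)\ge0$ equal to $1$ near the zero of $a$, and put
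\[
h_{\varepsilon,\eta}=h+\chi\,(\varepsilon\,ds^2+\eta\,d\phi^2).
\]
These metrics are positive definite and converge smoothly to $h$ as $\varepsilon,\eta\to0$. Their Mercator coordinate is $\int\big((a^2+\varepsilon\chi)/(a^2+\eta\chi)\big)^{1/2}ds$.

For $\eta=\varepsilon$ the factor $\lambda$ converges in $L^2$ to $\lambda_++\lambda_-$. On the other hand, for fixed $\varepsilon$ the integral across the zero of $a$ diverges as $\eta\to0$. If $\eta$ tends to $0$ sufficiently fast compared with $\varepsilon$, we therefore have $\lambda=U_{\zeta_+}\lambda_++U_{\zeta_-}\lambda_-+o(1)$, where $\zeta_\pm$ are axial boosts whose relative rapidity diverges. No normalization keeps both boosts bounded. The two limits of $\mathcal B(\lambda,1)$ are thus
\[
\mathcal B(\lambda_++\lambda_-,1)\qquad\text{and}\qquad\max\{\mathcal B(\lambda_+,1),\,\mathcal B(\lambda_-,1)\}.
\]
The first is strictly larger, since the maxima are attained and $\langle U_\zeta\lambda_\pm,1\rangle>0$ for all $\zeta$. So $d(\,\cdot\,,\widehat h_L)$ has no continuous extension to $h$, for a whole interval of scales.

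\section{Concluding remarks: the role of shear and the small-scale limit}

To see what the functional measures, consider a smooth family of nearly round metrics and a family of reference radii,
\[
h_s=\sigma+2s^k(\delta\,\sigma+\gamma)+O(s^{k+1}),\qquad \widehat D_s=1+s^k\,\widehat\delta+O(s^{k+1}),\qquad k\ge1 .
\]
The function $\delta$ is the relative fluctuation of the area distance, and the trace-free tensor $\gamma$ is the shear. We write $T^\circ$ for the trace-free part of a tensor, and $\Pi$ for the projection that removes the dipole of a function.

On $\Sp$ the operator $Y\mapsto(\mathcal L_Y\sigma)^\circ$ maps vector fields onto trace-free symmetric tensors, because there are no nonzero holomorphic quadratic differentials. The implicit function theorem in H\"older spaces then gives diffeomorphisms $\psi_s=\exp(s^kY+O(s^{k+1}))$ with $\psi_s^*h_s=\lambda_s^2\sigma$. Writing $\lambda_s=1+s^k\upsilon+O(s^{k+1})$, we find
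\[
\upsilon=\delta+\tfrac12\dv Y,\qquad(\mathcal L_Y\sigma)^\circ=-2\gamma .
\]
Commuting derivatives on the unit sphere gives
\begin{equation}\label{divdiv}
\dv\dv(\mathcal L_Y\sigma)^\circ=(\Delta+2)\dv Y .
\end{equation}
Hence $\Pi\upsilon=\Pi\delta-(\Delta+2)^{-1}\dv\dv\gamma$, where the inverse acts on multipoles of order at least two. By \eqref{boost}, a minimizer of $\|\lambda_s-\widehat D_sU_\zeta1\|$ has $b=O(s^k)$, and $U_\zeta1=1+b\cdot n+O(|b|^2)$. To leading order the minimization thus removes exactly the dipole, and
\begin{equation}\label{weak}
d(h_s,\widehat D_s^2\sigma)=s^{2k}\,\big\|\Pi\delta-\widehat\delta-(\Delta+2)^{-1}\dv\dv\gamma\big\|^2+O(s^{2k+1}).
\end{equation}
The last term inside the norm is the spherical form of the Kaiser--Squires reconstruction \cite{KS} of the area distance fluctuation from the shear. The functional therefore measures the part of that fluctuation which the shear does not account for. A pure deflection $h=\psi^*(\widehat D^2\sigma)$ gives $d=0$, however large the fluctuations of $D$ may be.

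We apply \eqref{weak} near the vertex, where the geometry of the sections is familiar from the small-sphere limit of quasilocal energy \cite{HS,BLY}. At $p$ let $\mathcal E=C(\cdot,u,\cdot,u)$ be the electric part of the Weyl tensor $C$. Let $S$ be the trace-free part of the restriction of $\Ric$ to $u^\perp$, and put $\mathcal M=\frac13(4\Ric(u,u)+\mathrm R)$, with $\mathrm R$ the scalar curvature. Under the Einstein equations $\mathcal M$ is $8\pi$ times the sum of energy density and pressure, and $S$ is $8\pi$ times the anisotropic stress. Let $\widehat{\mathcal M}$ be the corresponding scalar for the comoving FLRW observer.

\begin{theorem}\label{small}
For the affine sections of the two lightcones, as $L\to0$,
\begin{equation}\label{L6}
d(h_L,\widehat h_L)=\Big[\frac{\pi}{36}\,(\mathcal M-\widehat{\mathcal M})^2+\frac{\pi}{270}\,|S+6\mathcal E|^2\Big]L^6+O(L^7).
\end{equation}
\end{theorem}

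\begin{proof}
By \eqref{jacobi}, $L^{-2}h_L=\sigma-\frac13L^2\mathcal R|_p+O(L^3)$, and this family is smooth at $L=0$. So \eqref{weak} applies with $k=2$ and
\[
\delta=-\tfrac1{12}\Ric(\ell,\ell)=-\tfrac1{12}\big(\mathcal M-2\Ric(u,n)+S(n,n)\big),\qquad
\gamma=-\tfrac16\mathcal R^\circ,\qquad\widehat\delta=-\tfrac1{12}\widehat{\mathcal M}.
\]
Here $\mathcal R^\circ=C(\cdot,\ell,\cdot,\ell)$ on $T_n\Sp$. Expand $\ell=n-u$. Since $C$ is traceless, the restrictions of $C(\cdot,u,\cdot,u)$ and $C(\cdot,n,\cdot,n)$ to $T_n\Sp$ have the same trace-free part. Together they contribute $2\mathcal E^\circ=(\nabla\nabla\phi)^\circ$, where $\phi(n)=\mathcal E(n,n)$.

The mixed terms are odd under the antipodal map, so their contribution to $\dv\dv\mathcal R^\circ$ is an odd function. It also depends linearly and $SO(3)$-equivariantly on the magnetic Weyl tensor, so it is a quadrupole, which is even. It therefore vanishes.

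Using \eqref{divdiv} with $Y=\frac12\nabla\phi$ we get $(\Delta+2)^{-1}\dv\dv\mathcal R^\circ=\frac12\Delta\phi=-3\phi$. The function inside the norm in \eqref{weak} is then
\[
-\tfrac1{12}\big[\mathcal M-\widehat{\mathcal M}+(S+6\mathcal E)(n,n)\big].
\]
For a trace-free symmetric tensor $W$ one has $\int W(n,n)^2d\mu_\sigma=\frac{8\pi}{15}|W|^2$. Multiplying both metrics by $L^2$ multiplies $d$ by $L^2$, and \eqref{L6} follows.
\end{proof}

Theorem \ref{small} shows that the shear cannot be dropped from \eqref{obs}. In vacuum, with Minkowski space as reference, we have $D-\widehat D=O(L^4)$. Restricting $w$ to M\"obius maps would then give $O(L^8)$, whereas $d=\frac{2\pi}{15}|\mathcal E|^2L^6+O(L^7)$.

It also gives a local test of homogeneity. Consider irrotational dust of positive density, with any cosmological constant. Suppose that for the comoving observer at each event of an open set, $d=o(L^6)$ with respect to some FLRW reference. Since $S=0$, \eqref{L6} forces $\mathcal E=0$ on that set. By Wylleman's theorem that irrotational dust with vanishing electric Weyl tensor is FLRW \cite{Wylleman}, the region is locally FLRW.

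Finally, consider the term $72\,d/(\pi L^4)$, which is interpreted in \cite{CF2} as a contribution to the cosmological constant. For affine sections it is $O(L^2)$ in every smooth spacetime, and its leading coefficient does not involve $\Lambda$. It therefore leaves no finite shift of the cosmological constant as $L\to0$. The expansion requires $L$ to be small compared with the scale on which the curvature varies, so it does not decide the size of the effect at the cluster scales discussed in \cite{CF3}. At finite scales, and beyond the first caustic, the quantity to be evaluated is the exact functional \eqref{obs}.

\begin{thebibliography}{99}
\bibitem{BFM} P. B\'echaz, F. Ferrarin, G. Marozzi, \emph{Backreaction effects on the observed celestial sphere}, arXiv:2612.37548.
\bibitem{BM} E. Bierstone, P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.
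\bibitem{BLY} J. D. Brown, S. R. Lau, J. W. York, \emph{Canonical quasilocal energy and small spheres}, Phys. Rev. D \textbf{59} (1999), 064028.
\bibitem{CF1} M. Carfora, F. Familiari, \emph{A comparison theorem for cosmological lightcones}, arXiv:2101.12698.
\bibitem{CF2} M. Carfora, F. Familiari, \emph{A scale-dependent distance functional between past light cones in cosmology}, arXiv:2301.04547.
\bibitem{CF3} M. Carfora, F. Familiari, \emph{How dark is dark energy? A lightcones comparison approach}, arXiv:2512.02067.
\bibitem{EBD} G. F. R. Ellis, B. A. Bassett, P. K. S. Dunsby, \emph{Lensing and caustic effects on cosmological distances}, Class. Quantum Grav. \textbf{15} (1998), 2345.
\bibitem{EllisPhRep} G. F. R. Ellis, S. D. Nel, R. Maartens, W. R. Stoeger, A. P. Whitman, \emph{Ideal observational cosmology}, Phys. Rep. \textbf{124} (1985), 315--417.
\bibitem{EllisStoeger} G. F. R. Ellis, W. Stoeger, \emph{The `fitting problem' in cosmology}, Class. Quantum Grav. \textbf{4} (1987), 1697.
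\bibitem{Glaeser} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963), 203--210.
\bibitem{HHNSUY} M. Hasegawa, A. Honda, K. Naokawa, K. Saji, M. Umehara, K. Yamada, \emph{Intrinsic properties of surfaces with singularities}, arXiv:1409.0281.
\bibitem{HK} J. Hass, P. Koehl, \emph{A metric for genus-zero surfaces}, arXiv:1507.00798.
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.
\bibitem{HS} G. T. Horowitz, B. G. Schmidt, \emph{Note on gravitational energy}, Proc. R. Soc. Lond. A \textbf{381} (1982), 215--224.
\bibitem{Ikonen} T. Ikonen, \emph{Uniformization of metric surfaces using isothermal coordinates}, arXiv:1909.09113.
\bibitem{KS} N. Kaiser, G. Squires, \emph{Mapping the dark matter with weak gravitational lensing}, Astrophys. J. \textbf{404} (1993), 441--450.
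\bibitem{Kondrashov} A. N. Kondrashov, \emph{On the theory of degenerate alternating Beltrami equations}, Siberian Math. J. \textbf{53} (2012), 1061--1074.
\bibitem{LV} O. Lehto, K. I. Virtanen, \emph{Quasiconformal Mappings in the Plane}, 2nd ed., Springer, 1973.
\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana \textbf{1} (1985), 145--201.
\bibitem{NR} D. Ntalampekos, M. Romney, \emph{Polyhedral approximation of metric surfaces and applications to uniformization}, Duke Math. J. \textbf{172} (2023), 1673--1734.
\bibitem{Perlick} V. Perlick, \emph{Gravitational lensing from a spacetime perspective}, Living Rev. Relativ. \textbf{7} (2004), 9.
\bibitem{Rajala} K. Rajala, \emph{Uniformization of two-dimensional metric surfaces}, Invent. Math. \textbf{207} (2017), 1301--1375.
\bibitem{SK} T. Schramm, R. Kayser, \emph{The complex theory of gravitational lensing: Beltrami equation and cluster lensing}, arXiv:astro-ph/9408064.
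\bibitem{SY} U. Srebro, E. Yakubov, \emph{On folding solutions of the Beltrami equation}, Ann. Acad. Sci. Fenn. Math. \textbf{26} (2001), 225--231.
\bibitem{Straumann} N. Straumann, \emph{Complex formulation of lensing theory and applications}, arXiv:astro-ph/9703103.
\bibitem{Vaisala} J. V\"ais\"al\"a, \emph{Lectures on $n$-Dimensional Quasiconformal Mappings}, Lecture Notes in Math. 229, Springer, 1971.
\bibitem{Warner} F. W. Warner, \emph{The conjugate locus of a Riemannian manifold}, Amer. J. Math. \textbf{87} (1965), 575--604.
\bibitem{Wylleman} L. Wylleman, \emph{Anti-Newtonian universes do not exist}, Class. Quantum Grav. \textbf{23} (2006), 2727.
\end{thebibliography}

\end{document}
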